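\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the fixed point theorem for geodesically bounded sets in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Piatek, a nonempty closed convex subset of a complete CAT($\kappa$) space, $\kappa<0$, has the fixed point property for nonexpansive mappings exactly when it contains no geodesic ray. We derive this from the Banach contraction principle and one differentiation of the hyperbolic cosine law. A single angle estimate produces either the fixed point or the ray, without asymptotic centers, metric projections or Gromov hyperbolicity.
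\end{abstract}

\section{Introduction}

For a nonempty closed convex subset of a Hilbert space, the fixed point property for nonexpansive mappings is equivalent to boundedness. One implication is the Browder--G\"ohde--Kirk theorem, and the other is due to Ray \cite{Ray}. In negative curvature the right condition is weaker: the set should contain no geodesic ray. Goebel and Reich \cite{GR} proved this for the real Hilbert ball, and Esp\'inola and Kirk \cite{EK} for complete $\mathbb{R}$-trees. Answering a question that arose in \cite{EP}, Piatek \cite[Theorem 4.1]{P} proved it for every complete CAT($-1$) space, and hence for every complete CAT($\kappa$) space with $\kappa<0$.

The proof in \cite{P} starts from the fixed points of contractions that approximate a given mapping. A diagonal argument selects a subsequence with separated directions, and a Euclidean estimate shows that its displacements tend to zero. Two hyperbolic estimates then give a bounded approximate fixed point sequence, whose asymptotic center is a fixed point. The simplest proof known to us is the later one of Huczek and Wi\'snicki \cite[Theorem 6.4]{HW}, which treats bounded and unbounded orbits by different methods. For a bounded orbit it uses the existence and uniqueness of asymptotic centers. For an unbounded orbit it uses the Gromov hyperbolicity of the space, Karlsson's Wolff--Denjoy type theorem \cite{Ka}, and a further lemma to obtain a ray. The theorem has also been extended to Gromov hyperbolic CAT(0) spaces (see \cite{P2,LNP}), a setting we do not consider.

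Our goal is a proof that needs none of these tools. We take the same approximating points as in \cite{P} and show that their directions converge. This follows from the sign of one derivative and the fact that $\tanh$ has a finite limit at infinity. If the points stay bounded, they converge to a fixed point. If they escape, the segments leading to them converge to a ray. In particular, the fixed point theorem for bounded sets is proved along the way and is not assumed.

Several ingredients come from earlier work. The approximating points go back to Browder \cite{Br} and Halpern \cite{Ha}. Showing directly that they form a Cauchy sequence in the bounded case is Halpern's idea; for curved spaces see \cite{GR}, \cite{Kirk} and \cite[Section 6]{LN}. The passage from small comparison angles to a ray is standard (see, e.g., \cite[Proposition 3.2]{LNP}). Closest to our lemma is the Euclidean observation of \cite[Lemma 3.1 and Step 3]{P} that two points separate when they are pushed outwards by the same amount along the sides of an angle. What we add is that in the hyperbolic plane the two amounts may be arbitrary once the points are far from the vertex, and that this makes the rest of that argument unnecessary.

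Section 2 recalls the two standard inequalities we use. Section 3 contains the angle estimate, and Section 4 the proof of the theorem.

\section{Preliminaries}

Let $(X,d)$ be a metric space and $K\subset X$. A mapping $T\colon K\to K$ is \emph{nonexpansive} if $d(Tx,Ty)\le d(x,y)$ for all $x,y\in K$. The set $K$ has the \emph{fixed point property} if every such mapping has a fixed point. A \emph{geodesic ray} in $K$ is an isometric embedding $c\colon[0,\infty)\to K$, and $K$ is \emph{geodesically bounded} if there is no such ray.

A geodesic space is CAT($\kappa$), $\kappa\le0$, if the distance between two points of a geodesic triangle never exceeds the distance between the corresponding points of its \emph{comparison triangle}. This is the possibly degenerate triangle with the same side lengths in the model plane of curvature $\kappa$, which for $\kappa=-1$ is the hyperbolic plane $\mathbb{H}^2$. Two points $x,y$ of such a space are joined by a unique segment $[x,y]$, and every CAT($-1$) space is CAT(0) \cite[II.1.4 and II.1.12]{BH}. A set is \emph{convex} if it contains the segment joining any two of its points.

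Now let $X$ be a CAT($-1$) space with a base point $o$, and write $|x|=d(o,x)$. For $0<\lambda<1$ let $\lambda u$ be the point of $[o,u]$ at distance $\lambda|u|$ from $o$. Comparison with a Euclidean triangle gives
\begin{equation}\label{contr}
d(\lambda u,\lambda v)\le\lambda\,d(u,v).
\end{equation}

For $u,v\ne o$ let $\gamma=\gamma(u,v)$ be the angle at the vertex corresponding to $o$ in the comparison triangle of $\triangle(o,u,v)$ in $\mathbb{H}^2$. Put
$$
F_\gamma(s,t)=\cosh s\cosh t-\sinh s\sinh t\cos\gamma .
$$
By the hyperbolic cosine law, the CAT($-1$) inequality for the two sides through $o$ reads
\begin{equation}\label{cat}
\cosh d(x,y)\le F_\gamma(|x|,|y|),\qquad x\in[o,u],\ y\in[o,v],
\end{equation}
with equality when $x=u$ and $y=v$.

\section{Technical lemma}

\begin{lem}\label{angle}
Let $X$ be a CAT($-1$) space with base point $o$. Let $x\in[o,u]$ and $y\in[o,v]$ satisfy $0<|x|<|u|$ and $0<|y|<|v|$. If $d(u,v)\le d(x,y)$, then
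$$
\cos\gamma(u,v)\ge\frac{\tanh r}{\tanh R},
\qquad\text{where } r=\min\{|x|,|y|\},\ R=\max\{|u|,|v|\}.
$$
\end{lem}

\begin{proof}
Write $\gamma=\gamma(u,v)$ and suppose that $\cos\gamma<\tanh r/\tanh R$. For $s,t\in[r,R]$ we then have $\cos\gamma<\tanh s/\tanh t$, so
$$
\frac{\partial F_\gamma}{\partial s}(s,t)=\cosh s\cosh t\,(\tanh s-\tanh t\cos\gamma)>0 .
$$
Since $F_\gamma$ is symmetric, it is strictly increasing in each variable on $[r,R]^2$. By \eqref{cat},
$$
\cosh d(x,y)\le F_\gamma(|x|,|y|)<F_\gamma(|u|,|v|)=\cosh d(u,v),
$$
contrary to the hypothesis.
\end{proof}

\section{Main result}

\begin{thm}[Piatek \cite{P}]\label{main}
A nonempty closed convex subset $K$ of a complete CAT($-1$) space has the fixed point property if and only if it is geodesically bounded.
\end{thm}

\begin{proof}
If $c$ is a geodesic ray in $K$, we use a variant of the usual shift along it: take $o=c(0)$ and $Tx=c(|x|+1)$. Then $d(Tx,Ty)=\bigl||x|-|y|\bigr|\le d(x,y)$, and $T$ has no fixed point because $|Tx|=|x|+1$.

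Conversely, let $K$ be geodesically bounded and let $T\colon K\to K$ be nonexpansive. Fix $o\in K$. We may assume that $To\ne o$.

\medskip
\noindent\textbf{Step 1.} \emph{The directions converge.}

Choose $\lambda_n\in(0,1)$ with $\lambda_n\to1$. By \eqref{contr}, $x\mapsto\lambda_nTx$ is a contraction of the complete space $K$ into itself. Its fixed point $x_n$ satisfies
$$
x_n\in[o,Tx_n],\qquad |x_n|=\lambda_n|Tx_n| .
$$
Moreover,
$$
0<|To|\le|Tx_n|+d(Tx_n,To)\le|Tx_n|+|x_n|\le2|Tx_n| .
$$
So, after passing to a subsequence, $|x_n|$ and $|Tx_n|$ have a common limit $L\in(0,\infty]$. Put $\gamma_{mn}=\gamma(Tx_m,Tx_n)$. As $d(Tx_m,Tx_n)\le d(x_m,x_n)$, Lemma \ref{angle} gives
$$
\cos\gamma_{mn}\ge
\frac{\tanh\min\{|x_m|,|x_n|\}}{\tanh\max\{|Tx_m|,|Tx_n|\}}
\longrightarrow\frac{\tanh L}{\tanh L}=1\qquad(m,n\to\infty),
$$
where $\tanh\infty=1$. Thus $\cos\gamma_{mn}\to1$, whether $L$ is finite or not.

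\medskip
\noindent\textbf{Step 2.} \emph{The limit is a ray or a fixed point.}

Suppose that $L=\infty$, and let $c_n\colon[0,|Tx_n|]\to K$ be the unit speed geodesic from $o$ to $Tx_n$. For each $t\ge0$ the point $c_n(t)$ is defined for large $n$, and by \eqref{cat},
$$
\cosh d(c_m(t),c_n(t))\le F_{\gamma_{mn}}(t,t)\longrightarrow\cosh^2t-\sinh^2t=1 .
$$
Hence $(c_n(t))$ is a Cauchy sequence, with a limit $c(t)\in K$. Since $d(c(s),c(t))=\lim_n d(c_n(s),c_n(t))=|s-t|$, the mapping $c$ is a geodesic ray in $K$, which is impossible.

Therefore $L<\infty$, and \eqref{cat} gives
$$
\cosh d(x_m,x_n)\le F_{\gamma_{mn}}(|x_m|,|x_n|)\longrightarrow\cosh^2L-\sinh^2L=1 .
$$
Hence $(x_n)$ converges to some $z\in K$, and
\[
d(z,Tz)=\lim_n d(x_n,Tx_n)=\lim_n\,(1-\lambda_n)|Tx_n|=0 .\qedhere
\]
\end{proof}

\begin{rem}
Negative curvature enters through the boundedness of $\tanh$. In a CAT(0) space the proof of Lemma \ref{angle}, applied to $s^2+t^2-2st\cos\gamma$, gives $\cos\gamma\ge r/R$ for the Euclidean comparison angle. This suffices when $L<\infty$ but not when $L=\infty$. Indeed, the closed convex set $\{\xi\in\ell^2:\sup_k|\xi_k|\le1\}$ contains no ray, yet it is unbounded and so lacks the fixed point property by \cite{Ray}.
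\end{rem}

As in \cite{P}, the case of an arbitrary negative curvature bound follows by scaling.

\begin{cor}
For every $\kappa<0$, a nonempty closed convex subset of a complete CAT($\kappa$) space has the fixed point property if and only if it is geodesically bounded.
\end{cor}

\begin{proof}
Multiplying the metric by $\sqrt{-\kappa}$ gives a complete CAT($-1$) space with the same closed convex sets, the same nonexpansive mappings and, up to parametrization, the same geodesic rays. Apply Theorem \ref{main}.
\end{proof}

The statements for complete $\mathbb{R}$-trees and for the Hilbert ball in \cite[Section 4]{P} are special cases.

\end{document}
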